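# The least dimension of the boundary of a Markov partition on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every expanding toral endomorphism we compute the infimum of the Hausdorff dimensions of the boundaries of its Markov partitions. We determine when the boundary can have dimension $d-1$, and when it can have σ-finite $(d-1)$-dimensional measure. The last result replaces "piecewise $C^1$" by "σ-finite measure" in the classification of Hughes and de Jong. It does the same for Cawley's classification of hyperbolic automorphisms.

## 1. Introduction

Let $A$ be a $d\times d$ integer matrix and $f$ the induced map of $\mathbb T^d$. We call $A$ *expanding* if all its eigenvalues have modulus greater than 1. For a Markov partition $\mathcal M$, let $\partial\mathcal M$ be the union of the boundaries of its elements. Markov partitions are understood as in [HJ] for expanding maps, and as in [Bo1] (small proper rectangles) for hyperbolic automorphisms.

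### Previous results

Bowen [Bo2] proved that no hyperbolic automorphism of $\mathbb T^3$ has a piecewise smooth Markov partition. Cawley [C] proved that a hyperbolic automorphism of $\mathbb T^d$ has one if and only if

> **(C)** some power of $A$ is similar over $\mathbb Q$ to a direct sum of hyperbolic matrices in $GL_2(\mathbb Z)$.

Hughes and de Jong [HJ, Theorem 1.2] proved that an expanding $A$ has a piecewise $C^1$ Markov partition if and only if some power of $A$ is diagonalizable with integer eigenvalues. In both classifications the partition can be taken piecewise linear.

Under hypotheses on the matrix, Urbański [U] gave lower bounds for the box dimension of continua with non-dense orbit. Przytycki and Urbański [PU] did so for the Hausdorff dimension. Fractality of Markov boundaries is therefore known in special cases. The dimension of a given boundary or integral self-affine set is studied in [Ve], [K] and [HJ, §7]. To my knowledge, neither the optimal bound nor the classifications below were known.

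### New results

Put
$$\alpha(A)=\min\frac{\log|\mu|}{\log|\lambda|}\in(0,1].$$
The minimum is over pairs $\lambda,\mu$ of eigenvalues that are Galois conjugate and lie on the same side of the unit circle. We allow $\lambda=\mu$.

**Theorem A.** *Let $A$ be any expanding integer matrix, and let $\mathcal M$ range over its Markov partitions.*

1. *We have* $\displaystyle\inf_{\mathcal M}\dim_H\partial\mathcal M=\inf_{\mathcal M}\overline{\dim}_B\,\partial\mathcal M=d-\alpha(A)$.
2. *Some $\mathcal M$ has $\dim_H\partial\mathcal M=d-1$ if and only if some power of $A$ has only integer eigenvalues.*
3. *Some $\partial\mathcal M$ has σ-finite $\mathcal H^{d-1}$-measure if and only if some power of $A$ is diagonalizable with integer eigenvalues.*

Part 3 strengthens the theorem of [HJ]. If there is no piecewise linear partition, then there is none whose boundary is Lipschitz, countably rectifiable, or merely σ-finite. Parts 1 and 2 measure how badly smoothness fails, as these examples show.

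| $A$ | Boundaries of Markov partitions |
|---|---|
| $\begin{pmatrix}2&1\\0&2\end{pmatrix}$ | Dimension 1 occurs, but the length is never σ-finite. |
| $\begin{pmatrix}2&-1\\1&2\end{pmatrix}$ | The dimension always exceeds 1, and its infimum is 1. |
| $\begin{pmatrix}3&1\\1&2\end{pmatrix}$ | The infimum of the dimension is $1.748\ldots$ |

**Theorem B.** *Let $A\in GL_d(\mathbb Z)$ be hyperbolic.*

1. *Every Markov partition satisfies $\dim_H\partial\mathcal M\ge d-\alpha(A)$.*
2. *If $\dim_H\partial\mathcal M=d-1$, then all eigenvalues of some power of $A$ are quadratic irrationals. In particular, $\dim_H\partial\mathcal M>d-1$ whenever $d$ is odd.*
3. *Some $\partial\mathcal M$ has σ-finite $\mathcal H^{d-1}$-measure if and only if* (C) *holds.*

I do not claim that the bound in Theorem B(1) is always sharp.

### Methods and tools

The sharp lower bound rests on Proposition 4, a result in the spirit of Hochman [H]. Related results for diagonal systems appear in [RR, FZ]. We must allow complex eigenvalues, repeated moduli and Jordan blocks, so we give a direct proof. It uses averaged entropy as in Varjú [Va], the Kaimanovich–Vershik monotonicity [KV], and a Mineka-type coupling. Accumulating randomness from disjoint blocks of digits is an idea from the variance summation method of Kittle and Kogler [KK]. The tangent argument in Proposition 6 goes back to Mañé [Mn].

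We use two general results.

* **Exact dimension** [FD, Y]. Every self-affine measure is exact dimensional. Its dimension is therefore the limit of $\tau^{-1}$ times its entropy on the grid of side $e^{-\tau}$.
* **Slicing** [Mt, Theorem 7.7]. Suppose a set has σ-finite $\mathcal H^s$-measure and $k\le s$. Then almost every fibre of a linear map from it to $\mathbb R^k$ has σ-finite $\mathcal H^{s-k}$-measure.

Lebesgue measure is written $|\cdot|$.

## 2. Faces

In Sections 2–5, $A$ is expanding or is a hyperbolic element of $GL_d(\mathbb Z)$, and $\mathcal M$ is a fixed Markov partition. Write $\mathbb R^d=V\oplus V^s$ for the unstable and stable splitting. Let $\pi$ be the projection onto $V$, and put $m=\dim V$ and $a=|\det A_V|$.

In the expanding case, a refinement of $\mathcal M$ with boundary $f^{-n}\partial\mathcal M$ lifts to a *Markov tiling* [HJ, Lemma 3.3 and Proposition 3.4]. This is a locally finite $\mathbb Z^d$-periodic tiling by compact sets, each the closure of its interior, such that $A$ maps each tile onto a union of tiles. Refining changes neither dimension nor σ-finiteness, so we assume it has been done.

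**Lemma 1.** *There is a finite family of nonempty compact subsets of $V$, called faces, with these properties.*

* **(F1)** *For each face $S$, the set $AS$ is a finite union of sets $S'+\pi z$, with $S'$ a face and $z\in\mathbb Z^d$.*
* **(F2)** *Finitely many translates of faces cover the boundary of some nonempty bounded open subset of $V$.*
* **(F3)** *There is a closed nowhere dense $K\subset\partial\mathcal M$ with $fK\subset K$ such that, for each face $S$, the sum of $S$ and some nonempty open subset of $V^s$ projects into $K$.*

*Proof.* Lift the elements of $\mathcal M$ to sets $T_i+T_i'$, where $T_i\subset V$ and $T_i'\subset V^s$ are the closures of their interiors. By the Markov property, $AT_i$ is a finite union of sets $T_j+\pi z$ for which $AT_i'\subset T_j'+z-\pi z$. These sets have disjoint interiors, since the lifted rectangles do.

Iterating, $A^nT_i$ is tiled by sets $T_j+\pi z$, where $z=\sum_{k<n}A^kz_k$ and the $z_k$ lie in a fixed finite set. The stable components of these vectors $z$ are uniformly bounded.

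Whenever two distinct tiles $T_j+\pi z$ and $T_k+\pi z'$ of some $A^nT_i$ meet, declare $T_j\cap(T_k+\pi(z'-z))$ a face. It lies in $\partial T_j$. Both components of $z'-z$ are bounded, so there are finitely many faces.

Subdividing the two tiles gives (F1). For large $n$ some tile lies in the interior of $A^nT_i$, which gives (F2). For (F3), let $K$ be the projection of $\bigcup_j(\partial T_j+T_j')$. ∎

These properties persist when $A$ is replaced by a power. By (F3) and slicing,
$$\dim_H\partial\mathcal M\ge \dim_HS+d-m,\tag{1}$$
and if $\partial\mathcal M$ is σ-finite for $\mathcal H^{d-1}$, then every face is σ-finite for $\mathcal H^{m-1}$. By (F2), some face has dimension at least $m-1$.

**Pieces.** Iterating fixed decompositions from (F1) writes $A^nS$ as a union of *pieces* $S'+t$. We call $S'$ the *type* of the piece, and count each pair $(S',t)$ once. For a fixed $R$, all the vectors $t$ lie in
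$$\Lambda=\{\pi z: z\in\mathbb Z^d,\ |z-\pi z|\le R\}.$$

> **(D)** Let $W$ be a rational $A$-invariant subspace, possibly $0$. Then the image of $\Lambda$ in $V/(W\cap V)$ is uniformly discrete. Moreover, if $z\in\mathbb Z^d$ and $\pi z\in W$, then $z\in W$.

Indeed, $\mathbb Z^d$ projects to a lattice in $\mathbb R^d/W$. A bounded set contains finitely many of its points, and no nonzero lattice point tends to $0$ under iteration of $A$. In particular, a unit ball meets boundedly many pieces of $A^nS$.

**Returning to a face.** In each application we will declare certain faces *good*. Say $S'$ is *reachable* from $S$ if it is the type of a piece of some $A^nS$, $n\ge0$. Call a good face *recurrent* if its set of reachable good faces is minimal under inclusion. Recurrent faces exist whenever good ones do.

A recurrent $S$ is reachable from every good face reachable from it. This gives the following operation.

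> **(R)** Let $S$ be recurrent, and let $S'+t$, $t\in Z_0$, be pieces of $A^nS$ of one good type. There are a vector $u$ and an integer $k\ge0$, bounded independently of $n$, such that the sets $S+t$ with $t\in Z:=A^kZ_0+u$ are pieces of $A^NS$, where $N=n+k$.

## 3. Entropy of digit sums

Let $X$ be a bounded random vector in a space with a chosen basis. Let $H(X)$ be the differential entropy of $X+U$, where $U$ is independent of $X$ and uniform on the unit cube. We use three elementary properties.

**(E1)** $H(X)$ is the Shannon entropy of the unit grid cell containing $X$, averaged over translates of the grid. So $H$ changes by $O(1)$ if we use a fixed grid, change the basis, or displace $X$ by a bounded amount. If $X$ takes values in a fixed uniformly discrete set, then $H(X)$ is its Shannon entropy up to $O(1)$.

**(E2)** For independent $X$ and $\Theta$, the *gain*
$$G(X,\Theta)=H(X+\Theta)-H(X)$$
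is the mutual information between $\Theta$ and $X+U+\Theta$. It is therefore nonnegative and convex in the law of $X$. It does not increase when an independent summand is added to $X$.

**(E3)** If $B$ is expanding and $U'$ is an independent copy of $U$, then
$$H(B^kX)\le H(B^kX+B^kU')=H(X)+k\log|\det B|+O(1).$$
Indeed, the middle term equals $H(X+B^{-k}U)+k\log|\det B|$.

**Setting.** Let $S$ be a face, and let $B=A^N|_V$ with $N$ so large that $\|B^{-1}\|\le1/2$. Let $Z\neq\emptyset$ be a set such that the $S+t$, $t\in Z$, are pieces of $BS$. Constants named $C,c$ are positive and **independent of $N$ and $Z$**. Terms $O(\cdot)$ and $o(\cdot)$ may depend on both. Note that $B^{-1}Z\subset S-B^{-1}S$ lies in a ball of radius $C$.

Let $\xi_0,\xi_1,\dots$ be independent and uniform on $Z$, and put
$$Y_n=\sum_{k=0}^{n-1}B^k\xi_k\in\Lambda .$$
For a $B$-invariant subspace $F\subset V$, a superscript $F$ denotes the image in $V/F$. By (E2) we can define the decreasing limit
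$$J_F(\Theta)=\lim_{n\to\infty}G(Y_n^F,\Theta).$$
It is subadditive under independent sums, because
$$G(X,\Theta+\Theta')=G(X,\Theta)+G(X+\Theta,\Theta').\tag{2}$$

The vector $B^{-k}Y_{n+k}$ is within bounded distance of a copy of $Y_n$. So (E3) gives, uniformly in $n$ and $k$,
$$G(Y^F_{n+k},B^kU')=k\log|\det B_{V/F}|+H(Y_n^F)-H(Y^F_{n+k})+O(1).$$
Telescoping in $n$ and then letting $k\to\infty$ shows that $h(F)=\lim_n H(Y_n^F)/n$ exists. It also shows that the *deficit*
$$\Delta(F)=\log|\det B_{V/F}|-h(F)$$
satisfies
$$J_F(B^kU')=k\Delta(F)+O(1).\tag{3}$$

In particular $\Delta(F)\ge0$. Also $\Delta(F')\le\Delta(F)$ when $F\subset F'$. Indeed, $B^{-n}Y_n$ is bounded, so the unit cell of $Y_n^{F'}$ leaves $O(|\det B_{F'/F}|^n)$ possibilities for the unit cell of $Y_n^F$.

**Lemma 2.** *If $\xi_0^F$ lies in each unit ball with probability at most $p$, then $h(F)\ge\log(1/p)-C$.*

*Proof.* Suppose $Y_n^F$ lies in a given unit ball. The sums $\sum_{j<k}B^{j-k}\xi_j$ have norm at most $C$. So $\xi_k^F$ lies in a ball of radius $C$ determined by $\xi_{k+1},\dots,\xi_{n-1}$. Revealing the digits in decreasing order shows that the event has probability at most $(Cp)^n$. ∎

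**Lemma 3.** *Let $E\subset V$ be an $A$-invariant subspace on which all eigenvalues have modulus $e^\chi$. Then*
$$\dim_HS\ge m-\frac{\Delta(0)}{N\chi}-\frac{C\Delta(E)}{N}.$$

*Proof.* Split $V=V_+\oplus V_-$ according to whether the eigenvalues have modulus $\ge e^\chi$ or $<e^\chi$. Then $\Delta(V_+)\le\Delta(E)$. Let $e^{\chi_0}$ be the least modulus of an eigenvalue on $V$.

The law of $X=\sum_{k\ge1}B^{-k}\xi_k$ is a self-affine measure on $S$. Fix $\eta>0$. For large $\tau$ put
$$k=\Big\lceil\frac{(1+\eta)\tau}{N\chi}\Big\rceil,\qquad l=\Big\lceil\frac{2\tau}{N\chi_0}\Big\rceil .$$
Partition $V$ into translates of $\Omega=B^{-k}Q_+\times B^{-k-l}Q_-$, where $Q_\pm$ are unit cubes in $V_\pm$. These cells have diameter at most $e^{-\tau}$.

Write $B^kX=Y+X'$, where $Y$ and $X'$ are independent copies of $Y_k$ and $X$. The cell containing $X$ determines $Y$ up to boundedly many choices. Given $Y$, it determines $B^lX'$ modulo $V_+$ up to bounded error. So the entropy of this cell is at least
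$$kh(0)+lh(V_+)-o(\tau)=-\log|\Omega|-k\Delta(0)-l\Delta(V_+)-o(\tau).$$

A cube of side $e^{-\tau}$ meets $O(e^{-m\tau}/|\Omega|)$ cells. Hence the entropy of $X$ on the grid of side $e^{-\tau}$ is at least
$$m\tau-k\Delta(0)-l\Delta(V_+)-o(\tau).$$
Divide by $\tau$, use exact dimension, and let $\eta\to0$. ∎

## 4. Excess entropy fills conjugate directions

We keep the setting of Section 3, with $N$ and $Z$ fixed.

**Proposition 4.** *Let $W$ be a rational $A$-invariant subspace on which $A^N$ has irreducible characteristic polynomial, and put $W^u=W\cap V$. Suppose $F\subsetneq W^u$ is $B$-invariant and $h(F)<h(0)$. Then there is a $B$-invariant $F'$ with*
$$F\subsetneq F'\subset W^u\qquad\text{and}\qquad\Delta(F)\le\Delta(F').$$

*Proof.* Throughout, $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ are fair $\{0,1\}$-valued variables, independent of each other and of everything else.

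**Step 1: separation.** By (D), there is a closed ball $Q$ about $0$ in $V/F$ with the following property. If two points of $\Lambda$ differ modulo $F$ by an element of $Q$, then their difference is $\pi z$ with $z\in W\cap\mathbb Z^d$. Put $Q_j=B^{-j}Q$, so that $Q_j\subset2^{-j}Q$ and $Q_{j+1}\subset Q_j$.

The proper invariant subspace $F\oplus(W\cap V^s)$ of $W$ is annihilated by a complex left eigenvector $\ell$ of $A^N|_W$. Scale $\ell$ so that its values on $W\cap\mathbb Z^d$ are algebraic integers in the field generated by its eigenvalue. By irreducibility, the Galois conjugates of $\ell$ form a basis of the complex dual of $W$. So $\ell(z)\ne0$ for nonzero $z\in W\cap\mathbb Z^d$, and the product of its conjugates has modulus at least 1. Since $\ell(z)=\ell(\pi z)$, it follows that
$$\operatorname{dist}(\pi z,F)^{-1}=O(|z|^d).$$

The values of $Y_n$ have size $e^{O(n)}$. Hence there is an integer $L$ such that, for large $n$, distinct values of $Y_n$ never differ modulo $F$ by an element of $Q_{Ln}$.

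**Step 2: a coupling.** Let $\theta_n$ be the law of $Y_n^F$, and put
$$\phi_n(j)=-\int\log\theta_n(x+Q_j)\,d\theta_n(x).$$
By Step 1, $\phi_n(Ln)$ is the Shannon entropy of $Y_n$, which is $nh(0)+o(n)$. On the other hand, comparison with a fine grid and (E3) give
$$\phi_n(j)\le H(B^jY_n^F)+O(1)\le nh(F)+O(j)+o(n).$$
Since $h(F)<h(0)$, there is $\sigma>0$ such that every large $n$ has an index $j=j(n)\in[\sqrt n,Ln)$ with
$$\phi_n(j+1)-\phi_n(j)\ge\sigma .$$

Let $\theta$ be the law of $B^jY_n^F$, and set
$$p(x)=\theta\big(x+(Q\setminus Q_1)\big),\qquad q(x)=\theta(x+Q_1),\qquad g(x)=\theta(x+2Q).$$
From $\log(1+s)\le\sqrt s$ and the Cauchy–Schwarz inequality,
$$\sigma^2\le\Big(\int\log(1+p/q)\,d\theta\Big)^2\le\int\frac pg\,d\theta\int\frac gq\,d\theta .$$
The last integral is bounded independently of $\theta$. To see this, take a grid of cubes $I$ with $I-I\subset Q_1$. The integral is then at most $\sum_I\theta(I+2Q)=O(1)$. Thus $\int(p/g)\,d\theta\ge\kappa$, where $\kappa>0$ does not depend on $n$.

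Give each pair of atoms $(x,y)$ with $y-x\in Q\setminus Q_1$ the weight
$$\frac{\theta(\{x\})\,\theta(\{y\})}{\max\{\theta(x+Q),\theta(y+Q)\}}.$$
These weights are symmetric, and their marginals are at most $\theta$. Their total is at least $\kappa$, because the denominator is at most $g(x)$. Put the remaining mass on the diagonal. This gives a coupling $(X,X')$ of $\theta$ with itself.

Let $D=X'-X$. Then $X+\varepsilon D$ has law $\theta$. With probability at least $\kappa$, the vector $D$ lies in the compact set
$$\mathcal A=\overline{Q\setminus Q_1}\cap(W^u/F),$$
which does not contain $0$.

**Step 3: a direction with no gain.** The measure $\theta$ is the law of $\sum_{j\le k<j+n}B^k\xi_k^F$. Since $j(n)\to\infty$, we can choose infinitely many $n$ for which the blocks $[j(n),j(n)+n)$ are disjoint. Let $(X_l,D_l)$, $l\ge1$, be independent couplings for these blocks.

We have $\sum_l\mathbb P(D_l\in\mathcal A)=\infty$. By compactness, there is $v\in\mathcal A$ such that the same sum diverges for every neighbourhood of $v$. By Borel–Cantelli, $v$ is almost surely a cluster point of $(D_l)$.

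Fix $i\ge0$ and put $w=B^iv$. We claim that
$$J_F(\varepsilon w)=0.\tag{4}$$
Shift all the blocks by $i$. For each $s$, the sum $\sum_{l\le s}B^i(X_l+\varepsilon_lD_l)$ is then, in law, an independent summand of $Y_n^F$ for all large $n$. Conditioning on the $(X_l,D_l)$ and using (E2) gives
$$J_F(\varepsilon w)\le\mathbb E_D\,G\Big(\sum_{l\le s}\varepsilon_lB^iD_l,\ \varepsilon w\Big),$$
where $G$ is computed with the $D_l$ held fixed.

The integrand is at most $\log2$ and decreases in $s$. For any $b$, we may discard all but $b$ summands, chosen with $D_l$ arbitrarily close to $v$. The entropy $H(\sum_{l\le b}\varepsilon_lw_l)$ is continuous in $(w_l)$. So the limit of the integrand is almost surely at most
$$\inf_b\big[H(\beta_{b+1}w)-H(\beta_bw)\big],$$
where $\beta_b$ is binomial with parameters $b$ and $1/2$. This infimum is $0$, since $H(\beta_bw)\le\log(b+1)$. Dominated convergence proves (4).

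**Step 4: passing to the quotient.** Let $F'/F$ be the span of the vectors $B^iv$, with basis $v,\dots,B^{r-1}v$. Put
$$\Theta_b=\sum_{i<r}\beta_b^{(i)}B^iv,$$
with independent binomial variables $\beta_b^{(i)}$. By (4) and subadditivity, $J_F(\Theta_b)=0$. So (2) and (E2) give, for every $n$ and every bounded independent $\Xi$,
$$J_F(\Xi)\le J_F(\Theta_b+\Xi)\le G(Y_n^F+\Theta_b,\Xi).\tag{5}$$

For a bounded $X$ independent of $\Theta_b$, and all $b\ge b_0(X)$, we have
$$H(X+\Theta_b)=H(X\bmod F')+\tfrac r2\log b+O(1),\tag{6}$$
with an error bound independent of $X$. To see this, use a basis beginning with $v,\dots,B^{r-1}v$. Consider the conditional entropy of the first $r$ grid coordinates given the others. Conditioning further on $X$ bounds it below by $r$ times the Shannon entropy of $\beta_b$, which gives $\frac r2\log b+O(1)$. The matching upper bound holds because each of these integer-valued coordinates has variance at most $b$ when $b$ is large.

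Take $\Xi=B^kU'$ in (5), with $n>k$, and let $b\to\infty$. By (3), (6) and (E3),
$$k\Delta(F)\le k\log|\det B_{V/F'}|+H(Y_{n-k}^{F'})-H(Y_n^{F'})+O(1),$$
uniformly in $n$ and $k$. Averaging over $n$ gives $k\Delta(F)\le k\Delta(F')+O(1)$. Now let $k\to\infty$. ∎

## 5. Three obstructions

### Conjugate eigenvalues of different moduli

**Proposition 5.** *If $\lambda,\mu$ are Galois conjugate eigenvalues with $|\lambda|>|\mu|>1$, then some face has*
$$\dim_HS\ge m-\frac{\log|\mu|}{\log|\lambda|}.$$

*Proof.* Replace $A$ by a power that minimizes the degree of the corresponding power of $\lambda$. This does not change the ratio of logarithms.

Choose a rational invariant subspace $W$ on which the characteristic polynomial of $A$ is the minimal polynomial of $\lambda$. Every power of $A|_W$ then has irreducible characteristic polynomial. Let $E_\lambda,E_\mu\subset W^u$ be the real eigenlines or eigenplanes of $\lambda$ and $\mu$, and put $a_W=|\det A_{W^u}|$.

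Call a face *good* if its image in $V/\mathbb Rw$ has positive measure for some nonzero $w\in E_\mu$. Good faces exist by (F2). Fix a recurrent one, $S$, together with such a vector $w$.

Since $|A^nw|\asymp|\mu|^n$, the image of $A^nS$ in $V/\mathbb RA^nw$ has measure at least $ca^n|\mu|^{-n}$. Pieces that are not good have null image, and all pieces have bounded diameter. So there are at least $ca^n|\mu|^{-n}$ pieces of one good type whose translation vectors are 1-separated in this quotient.

Apply (R). For arbitrarily large $N$ we obtain a set $Z$ as in Section 3, which is $c$-separated modulo $\mathbb RA^Nw$ and satisfies
$$\#Z\ge ca^N|\mu|^{-N}.$$

Consider the points of $Z$ in one coset of $W^u$. Their unit neighbourhood in that coset lies in a translate of $A^NQ'$, where $Q'$ is a fixed ball in $W^u$. The image of $A^NQ'$ in $W^u/\mathbb RA^Nw$ has volume at most $Ca_W^N|\mu|^{-N}$. By separation, the coset contains at most $Ca_W^N|\mu|^{-N}$ points of $Z$. This is a proportion at most $C(a_W/a)^N$ of $Z$.

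Lemma 2 and (D) now give
$$\Delta(0)\le N\log|\mu|+C,\qquad\Delta(W^u)\le C.$$
For large $N$, every $B$-invariant $F$ with $E_\lambda\subset F\subset W^u$ therefore satisfies
$$h(F)\le N\log a-N\log|\lambda|<h(0).$$
Applying Proposition 4 repeatedly, starting from $E_\lambda$, gives $\Delta(E_\lambda)\le\Delta(W^u)\le C$. By Lemma 3,
$$\dim_HS\ge m-\frac{\log|\mu|}{\log|\lambda|}-\frac CN .$$
Let $N\to\infty$. ∎

### Irrational rotation

Here a *continuum* is a compact connected set with more than one point.

**Proposition 6.** *If an eigenvalue $\lambda$ has $|\lambda|>1$ and no power of $\lambda$ is real, then some face has $\dim_HS>m-1$.*

*Proof.* Choose an invariant plane $E\subset V$ and a Euclidean norm for which $A|_E$ is $|\lambda|$ times an irrational rotation. In this proof, "plane" means a coset of $E$ in $V$. If $V=E$, we give $V/E$ counting measure.

**Step 1.** *For almost every plane $\Pi$ and every face $S$, every continuum in $S\cap\Pi$ has infinite length.*

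The map $f$ is ergodic, and translation along $V^s$ preserves density of forward orbits. So almost every plane contains a point with dense orbit. Let $\Pi$ be such a plane.

A continuum of finite length contains a rectifiable arc [Fa, §3.2]. So if the claim fails for $\Pi$, there is a curve $\gamma$ in $S\cap\Pi$, defined near $0$, with $\gamma'(0)\ne0$.

Let $W$ be the smallest rational subspace containing $E$. It is invariant and defines a subtorus $\mathbb T_W$. The orbit of $\gamma(0)$ is dense in $\mathbb T^d/\mathbb T_W$. Choose a periodic point $p\notin K$, of period $q$. Along a subsequence,
$$f^n\gamma(0)\to y\in p+\mathbb T_W,\qquad|\lambda|^{-n}A^n\gamma'(0)\to u\ne0 .$$
Then $f^n\gamma(s|\lambda|^{-n})\to y+su$ for each real $s$. By (F3), the points of $f^nS$ approach $K$ uniformly. Hence $y+\mathbb Ru\subset K$.

Apply powers of $f^q$ and take limits. We find that $K\cap(p+\mathbb T_W)$ contains a line in every direction of $E$. Each of the countably many proper rational subspaces of $W$ contains at most one of these directions. So one of the lines is dense in $p+\mathbb T_W$. This contradicts $p\notin K$.

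**Step 2.** Every nonempty relatively open subset of a continuum contains a continuum. So totally disconnected closed subsets of a continuum are nowhere dense in it. They can therefore be omitted from any finite closed cover.

Call a face $S$ *good* if $S\cap\Pi$ contains a continuum for a set of planes of positive measure. This set of planes is $F_\sigma$. The boundary of a nonempty bounded open planar set contains a continuum, so good faces exist by (F2) and the previous paragraph.

Fix a recurrent good face $S$, with set of planes $\mathcal G$. Let $M_n(\Pi)$ be the number of good pieces of $A^nS$ that meet $A^n\Pi$. For almost every $\Pi\in\mathcal G$ and all $n$, the other pieces meet $A^n\Pi$ in totally disconnected sets. A continuum in $S\cap\Pi$ is therefore covered by $M_n(\Pi)$ sets of diameter at most $C|\lambda|^{-n}$. By Step 1,
$$M_n(\Pi)\,|\lambda|^{-n}\to\infty\qquad\text{for almost every }\Pi\in\mathcal G .$$

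Fix $L>1$. The constants $C,c$ below do not depend on $L$. For large $n$, we have $M_n\ge L|\lambda|^n$ on a set of measure at least $|\mathcal G|/2$. Its image under $A^n$ has measure at least $ca^n|\lambda|^{-2n}$. So the image contains at least $ca^n|\lambda|^{-2n}$ planes that are separated by more than the largest diameter of a face.

By pigeonholing, we can keep a fixed proportion of these planes and choose the same number of pieces meeting each. We can arrange that this number is at least $cL|\lambda|^n$ and that all chosen pieces have one good type.

Apply (R). The resulting set has $\#Z\ge cLa^N|\lambda|^{-N}$. Each unit ball of $V/E$ receives a proportion at most $Ca^{-N}|\lambda|^{2N}$ of it. Lemma 2 gives
$$\Delta(0)\le N\log|\lambda|-\log L+C,\qquad\Delta(E)\le C .$$
By Lemma 3,
$$\dim_HS\ge m-1+\frac{\log L-C}{N\log|\lambda|}.$$
Choose $L$ with $\log L>C$. ∎

### Jordan blocks

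**Proposition 7.** *If a real eigenvalue $\lambda>1$ has a nontrivial Jordan block, then some face is not σ-finite for $\mathcal H^{m-1}$.*

*Proof.* Choose a basis $e_1,\dots,e_m$ of $V$ with $Ae_1=\lambda e_1$ and $Ae_2=\lambda(e_2+e_1)$. Let $P:V\to V/\mathbb Re_1$ be the projection, and let $\bar A$ be the induced map. Call a face $S$ *good* if $|PS|>0$. Good faces exist by (F2). Suppose, for a contradiction, that all faces are σ-finite.

**Step 1.** *Some good face meets almost every fibre of $P$ in at most one point.*

Suppose not. Then each good face meets a set of fibres of measure at least $c$ in two or more points.

Fix a good face $S$. By slicing, almost every fibre meets $S$ in a countable compact set. If that set is nonempty, it has an isolated point. So there are compact intervals $I\subset\operatorname{int}I'$ and a Borel set $\mathcal G\subset PS$ of positive measure with the following property. Over each $y\in\mathcal G$, exactly one point of $S$ has first coordinate in $I'$, and that coordinate lies in $I$.

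For almost every $y\in\mathcal G$, this point lies in $A^{-n}(S'+t)$ for some good piece $S'+t$ of $A^nS$. When $n$ is large, all first coordinates of this set lie in $I'$. The fibres that meet it twice therefore lie outside $\mathcal G$.

So, for a fixed ball $Q$, a proportion at least $c$ of $y+\bar A^{-n}Q$ lies outside $\mathcal G$. Integrating over $y$, the average of $|(\mathcal G+u)\setminus\mathcal G|$ over $u\in\bar A^{-n}Q$ is at least $c|\mathcal G|$. This contradicts continuity of translation in $L^1$.

**Step 2.** Let $S$ be the face given by Step 1, and let $\Omega$ be a coordinate cube of side $\lambda^{-n}$. We claim that
$$|P(S\cap\Omega)|\le C\lambda^{-n(m-1)}/n.\tag{7}$$

Pieces of $A^nS$ that are not good have null projection and can be ignored. Fix the coordinates $x_3,\dots,x_m$. The map $A^n$ sends the corresponding slice of $\Omega$ to a translate of
$$\{(s+nu)e_1+ue_2:0\le s,u\le1\}.$$

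The good pieces that meet this parallelogram project into a ball of radius $C$, and each projection has measure at least $c$. Almost every fibre contains at most one point of $A^nS$, and each point lies in at most $C$ pieces. So at most $C$ good pieces meet the parallelogram.

Each of these pieces has bounded diameter, so it confines $u$ to an interval of length $C/n$. Fubini's theorem now gives (7).

By (7), a subset of $S$ of small diameter $r$ has projection of outer measure at most $Cr^{m-1}/\log(1/r)$. So subsets of finite $\mathcal H^{m-1}$-measure have null projection. Then σ-finiteness gives $|PS|=0$, a contradiction. ∎

## 6. Constructions

In this section $A$ is expanding. A Markov tiling, rescaled by $1/k$ for a large integer $k$, projects to a Markov partition [HJ, Proposition 3.4]. We use three operations.

* A product of Markov tilings is a Markov tiling for the direct sum.
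* A Markov tiling has a linear image that is a Markov tiling for any given rationally similar integer matrix [HJ, Lemma 3.5].
* If $\mathcal C$ is a Markov tiling for $A^N$, then the common refinement of the tilings $A^{-i}\mathcal C$, $0\le i<N$, is one for $A$. Its boundary is the union of their boundaries [HJ, Lemmas 3.2 and 3.6].

The last two operations preserve the Hausdorff dimension and the local upper box dimension of the boundary. Under the first, the codimension of the boundary is the minimum of the codimensions in the factors.

Let $B$ be an expanding integer matrix, and let $\mathcal D$ be a complete residue system for $\mathbb Z^d/B\mathbb Z^d$. The compact set
$$T=\Big\{\sum_{k\ge1}B^{-k}\delta_k:\delta_k\in\mathcal D\Big\}$$
is the closure of its interior, and it satisfies $BT=T+\mathcal D$ and $T+\mathbb Z^d=\mathbb R^d$ [Ba, LW]. Put
$$\Sigma=\bigcup_{z\in\mathbb Z^d\setminus\{0\}}T\cap(T+z)\supset\partial T .$$
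If $\Sigma$ is null, then the integer translates of $T$ form a Markov tiling for $B$.

Suppose $x=\sum B^{-k}\delta_k=z_0+\sum B^{-k}\delta_k'\in\Sigma$, with $z_0\ne0$. Define
$$z_k=Bz_{k-1}+\delta_k'-\delta_k\in(T-T)\cap\mathbb Z^d.\tag{8}$$
Since $\mathcal D$ is a residue system, induction shows that $\delta_k+z_k\notin\mathcal D$ and $z_k\ne0$ for all $k\ge1$.

**Lemma 8.** *For every $\eta>0$, there is a Markov partition with $\overline{\dim}_B\,\partial\mathcal M\le d-\alpha(A)+\eta$.*

*Proof.* By the primary decomposition over $\mathbb Q$, we may assume that all eigenvalues of $A$ are conjugate. Take $B=A^N$ with $N$ large, and $\mathcal D=B[0,1)^d\cap\mathbb Z^d$. Then $T$ is bounded independently of $N$.

By (8), every digit of a point of $\Sigma$ lies within distance $C$ of $\partial(B[0,1]^d)$. The unit cubes around such digits are disjoint. The map $B^{-1}$ sends them into the $C\|B^{-1}\|$-neighbourhood of $\partial[0,1]^d$. So the number $M$ of such digits is at most $C|\det B|\,\|B^{-1}\|$.

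The set $\Sigma$ is covered by $M^k$ translates of $B^{-k}T$. Its $\|B\|^{-k}$-neighbourhood therefore has volume at most $C(C\|B^{-1}\|)^k$. Hence
$$\overline{\dim}_B\,\Sigma\le d+\frac{\log(C\|A^{-N}\|)}{\log\|A^N\|}.$$
By the spectral radius formula, the right side tends to $d-\alpha(A)<d$. So $\Sigma$ is null for large $N$, and the three operations give the required partition. ∎

**Lemma 9.** *If a power of $A$ has only integer eigenvalues, then there is a Markov partition with $\dim_H\partial\mathcal M\le d-1$.*

*Proof.* By the three operations, it suffices to treat an upper triangular Jordan block $B$ with integer eigenvalue $b\ge2$. Take $\mathcal D=\{0,\dots,b-1\}^d$.

In (8), let $i$ be the index of the last nonzero coordinate of $z_{k-1}$. Then
$$z_k^{(i)}=bz_{k-1}^{(i)}+\delta_k'^{(i)}-\delta_k^{(i)}.$$
So $z_k^{(i)}$ has the same sign as $z_{k-1}^{(i)}$, and
$$|z_k^{(i)}|-1\ge b\big(|z_{k-1}^{(i)}|-1\big)\ge0 .$$
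Thus $i$ is nondecreasing in $k$, hence eventually constant. Since the $z_k$ are bounded, $z_k^{(i)}$ is eventually always $1$ or eventually always $-1$. Accordingly, $\delta_k^{(i)}$ is eventually always $b-1$ or eventually always $0$.

So $\Sigma$ lies in countably many affine images of sets obtained by fixing one coordinate of every digit. For each $k$, such a set is covered by $b^{k(d-1)}$ sets of diameter $O(k^{d-1}b^{-k})$. Hence $\dim_H\Sigma\le d-1$. ∎

## 7. Proofs of the theorems

**Proof of Theorem A.** The lower bound in part 1 follows from (1) and Proposition 5 when $\alpha(A)<1$. It follows from (1) and (F2) when $\alpha(A)=1$. The upper bound is Lemma 8.

Suppose $\dim_H\partial\mathcal M=d-1$. By Proposition 6, some power of $A$ has only positive real eigenvalues. By Proposition 5, no two distinct eigenvalues of this power are conjugate. They are therefore rational, and hence integers. Lemma 9 gives the converse, proving part 2.

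If $\partial\mathcal M$ is σ-finite for $\mathcal H^{d-1}$, then it has dimension $d-1$. So some power of $A$ has positive integer eigenvalues, and Proposition 7 shows that this power is diagonalizable. Conversely, the unit cubes form a Markov tiling for a diagonal integer matrix. The operations of Section 6 turn it into a piecewise linear partition for $A$. This proves part 3. ∎

**Proof of Theorem B.** A Markov partition for $A$ is also one for $A^{-1}$, so Section 5 applies to both matrices. Part 1 follows from Proposition 5, (F2) and (1).

Suppose $\dim_H\partial\mathcal M=d-1$. By Proposition 6, some power of $A$ has only positive real eigenvalues. By Proposition 5, each irreducible factor of its characteristic polynomial has at most one root greater than 1 and at most one root less than 1. Linear factors are impossible, because $A$ is hyperbolic and unimodular. So every factor is quadratic, which proves part 2.

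If $\partial\mathcal M$ is σ-finite, then this power is also diagonalizable, by Proposition 7. It is therefore rationally similar to a direct sum of companion matrices of its quadratic factors. This is (C). Conversely, (C) gives a piecewise linear Markov partition by Cawley's theorem. ∎
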